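\documentclass[twocolumn,groupedaddress,nofootinbib]{revtex4-1}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Self-interacting dark matter as a sum of lighter WIMPs and limits from direct detections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-interacting dark matter (SIDM) with a light mediator is often constrained by converting a limit on weakly interacting massive particles (WIMPs). Existing conversions need a published or fitted detection efficiency, and they do not guarantee the confidence level. Here both problems are addressed with the WIMP exclusion curve as the only experimental input. For a Maxwellian halo seen from a moving Earth, we prove that the SIDM recoil spectrum is exactly a positive mixture of contact spectra of lighter WIMPs. With an escape velocity, an exact signed decomposition holds, and the positive mixture is a lower bound. The SIDM limit of a counting analysis is therefore a single integral over the WIMP curve. For analyses using spectral information, we give a conversion at a lighter reference mass. It preserves the confidence level whenever extra events cannot strengthen the published limit. Up to the choice of that mass, no rule based on the curve alone can be stronger with the same guarantee. In a solvable example it is within 9\% of the exact limit, whereas rescaling at equal mass lowers a nominal 90\% coverage to 58\%.
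\end{abstract}

\maketitle

\section{Introduction}

Cosmological data fix the abundance of dark matter (DM) to percent accuracy \cite{Planck}, but leave its particle nature open. Weakly interacting massive particles (WIMPs) remain the benchmark for direct detection, and experiments report their results as upper limits on a contact WIMP-nucleon cross section \cite{XENON1T,LZ}. Meanwhile, the structure of halos at small scales motivates self-interacting dark matter (SIDM), with a cross section that falls from dwarf to cluster velocities \cite{Spergel,KTY16,TulinYu}. A mediator $\phi$ of tens of MeV provides this behavior. Its mass is then comparable with the momentum transfer in a nuclear recoil, so that WIMP limits do not apply as published \cite{KTY14,DelNobile}.

Jia \cite{Jia} studied thermal SIDM with a scalar mediator, and found viable masses $m_\Psi=10$--$39$ GeV and $m_\phi\sim20$--$40$ MeV. There the WIMP limit at the mass $m_\Psi$ is divided by a factor $\overline F_{\rm med}$, the squared propagator averaged over the detected events. The factor requires the detection efficiency. It also matches only the total number of events, while the experiments use their spectrum as well.

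Some collaborations have performed dedicated light-mediator searches \cite{PandaX18,PandaX21,CDEX} or released approximate likelihoods \cite{XENONlike}. Otherwise one builds a model of the experiment \cite{Cirelli,DDCalc,BMP}, as in recent work on LZ data \cite{micro7,Tomar}. The method closest to ours is the inverse recasting of B\'elanger, Mjallal and Pukhov \cite{BMP}. They fit an effective efficiency to the whole WIMP curve by regularizing an unstable Fredholm equation, and then apply it to light mediators. In collider physics, Rao and Whiteson \cite{Rao} proposed, as a hypothesis, to obtain the limit on a linear combination of signal templates from the limits on the templates. It is also well known that a light mediator roughly imitates a smaller DM mass \cite{Li,DelNobile,KKW,BMP}. To our knowledge, neither an exact form of this degeneracy nor a conversion with proven coverage has been given.

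In this paper we obtain both. The exact decomposition removes the efficiency from the conversion of Ref.~\cite{Jia} and the unstable fit from that of Ref.~\cite{BMP}. It also determines, for a Maxwellian halo, the direction in which a counting recast of a likelihood limit errs. A second conversion keeps the confidence level for every monotone analysis, and is optimal within that class.

The interactions and recoil spectra are introduced first, and the decomposition follows. We then derive the limits in direct detection and conclude. The Appendices contain the proofs concerning the halo integral.

\section{Interactions and recoil spectra}

As in Ref.~\cite{Jia}, a fermion $\Psi$ makes up a fraction $f_{\rm SIDM}$ of the DM and couples to a scalar that mixes with the Higgs boson,
\begin{equation}
\mathcal L_i=-\lambda\phi\bar\Psi\Psi-\theta_{\rm mix}\frac{m_f}{V}\phi\bar ff ,
\end{equation}
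with $V\approx246$ GeV. The spin-independent cross section on a nucleon at zero momentum transfer is
\begin{equation}
\sigma_n=\frac{\lambda^2\theta_{\rm mix}^2g_{hnn}^2\mu_{\Psi p}^2}{\pi m_\phi^4},
\label{sigman}
\end{equation}
where $g_{hnn}\simeq1.1\times10^{-3}$, and $\mu$ denotes a reduced mass. For a nucleus of mass $m_N$, mass number $A$ and form factor $F_N$, the recoil rate is \cite{LewinSmith,Jia}
\begin{equation}
\frac{dR}{dE_R}=\frac{\rho_{\rm DM}A^2}{2}\,\tilde\sigma\,F_{\rm med}\,|F_N|^2\,
\eta\Big(\frac{q}{2\mu_{\Psi N}}\Big).
\label{rate}
\end{equation}
Here $q^2=2m_NE_R$, $\eta$ is the mean inverse speed above the indicated minimum, and
\begin{equation}
\tilde\sigma=\frac{f_{\rm SIDM}\sigma_n}{m_\Psi\mu_{\Psi p}^2},\qquad
F_{\rm med}=\frac{m_\phi^4}{(q^2+m_\phi^2)^2}.
\end{equation}
Unless stated otherwise, we take one nuclear mass and neglect the annual modulation, as in Ref.~\cite{Jia}.

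The halo distribution is proportional to $e^{-v^2/v_0^2}$ below the escape velocity $v_{\rm esc}$, and the Earth moves through it at a speed $v_\oplus$. Set $y=v_\oplus/v_0$, $z=v_{\rm esc}/v_0$, and
\begin{equation}
Q=\frac{q^2}{(2\mu_{\Psi N}v_0)^2},\qquad
b=\frac{m_\phi^2}{(2\mu_{\Psi N}v_0)^2},
\end{equation}
so that $F_{\rm med}=b^2/(Q+b)^2$. Up to a constant, the standard expression for $\eta$ is
\begin{equation}
h_z(Q)=\int_{\sqrt Q-y}^{\sqrt Q+y}\big(e^{-t^2}-e^{-z^2}\big)_+\,dt ,
\label{hz}
\end{equation}
with $(x)_+=\max(x,0)$. We write $h=h_\infty$ for the Maxwellian without a cutoff. We assume $z\ge2y$. This holds for $(v_0,v_\oplus,v_{\rm esc})=(220,232,544)$ km/s, used by XENON1T, and for the present convention $(238,254,544)$ km/s \cite{Baxter}.

Now consider a WIMP of mass $m\le m_\Psi$, and label it by $X=\mu_{\Psi N}^2/\mu_{mN}^2\ge1$, i.e.,
\begin{equation}
m(X)=\frac{m_\Psi m_N}{\sqrt X\,(m_\Psi+m_N)-m_\Psi}.
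\end{equation}
Apart from $\tilde\sigma$ and a common function of $E_R$, the WIMP and SIDM spectra are
\begin{equation}
W_X(Q)=h_z(XQ),\qquad S(Q)=F_{\rm med}\,h_z(Q).
\end{equation}
The published exclusion curve enters through
\begin{equation}
U(X)=\frac{\sigma^{\rm lim}_{\rm WIMP}(m)}{m\,\mu_{mp}^2}\bigg|_{m=m(X)} .
\end{equation}

About the detector we assume only linearity and positivity. A spectrum $g(Q)$ produces Poisson events, independent of the background, with density $\int K(x,Q)g(Q)dQ$ in the observables $x$. The unknown response $K\ge0$ contains the exposure, nuclear form factor, efficiency and resolution, and vanishes below some $Q_{\rm thr}>0$. The expected number of accepted events is denoted by $N[g]$.

\section{Decomposition of the SIDM spectrum}

We start with the Maxwellian halo. \emph{For every Earth speed and every $b>0$, there is a unique probability density $w$ on $X\ge1$ such that}
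\begin{equation}
F_{\rm med}\,h(Q)=\int_1^\infty w(X)\,h(XQ)\,dX
\label{mix}
\end{equation}
\emph{for all $Q\ge0$.} Hence SIDM has exactly the recoil spectrum of a population of lighter WIMPs.

For an observer at rest the identity is elementary. In the limit $y\to0$ one has $h\propto e^{-Q}$, and the Laplace representation of the squared propagator gives
\begin{equation}
w(X)=b^2(X-1)\,e^{-b(X-1)} .
\end{equation}
For the physical case $y\approx1$, the weight is
\begin{equation}
w(X)=b^2\int_1^X k_b(X')\,k_{bX'}(X/X')\,dX' ,
\label{w}
\end{equation}
where $k_b$ solves the Volterra equation of the second kind
\begin{equation}
k_b(X)=u(X)-b\int_1^Xk_b(X')\,u(X/X')\,dX' .
\label{volterra}
\end{equation}
The function $u$ depends only on $y$. Let $M_\nu={}_1F_1(\nu;\frac32;y^2)$, and let $\nu=-\epsilon_n<0$ be its zeros. Then
\begin{eqnarray}
u(X)&=&c_0+\sum_{n\ge1}c_nX^{-2-\epsilon_n},\qquad c_0=\frac{M_1}{M_2},\nonumber\\
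c_n&=&-\frac{M_{\nu-1}}{(2+\epsilon_n)\,\partial_\nu M_\nu}\bigg|_{\nu=-\epsilon_n}.
\label{u}
\end{eqnarray}
For $y=232/220$, the series begins as $u=0.544+0.198\,X^{-3.55}+\dots$. Equation~(\ref{mix}) and the positivity of $w$ are proved in Appendix~\ref{appw}. The existence of a positive mixture extends there to every form factor $\int e^{-\tau Q}dP(\tau)$ with a probability measure $P$. This includes several mediators whose amplitudes have the same sign.

Next we restore the escape velocity. Appendix~\ref{appz} establishes two results. First, an exact decomposition still exists,
\begin{equation}
S(Q)=\int_{X\ge1}W_X(Q)\,d\omega(X),
\label{signed}
\end{equation}
with a signed measure $\omega$ given by the convergent series (\ref{omega}). Second, the positive weight $w$ can only underestimate the spectrum,
\begin{equation}
\Delta(Q)\equiv S(Q)-\int_1^\infty w(X)W_X(Q)\,dX\ge0 .
\label{Delta}
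\end{equation}
With $\delta=2ye^{-z^2}$ and $L=\ln[h(Q)/\delta]$, the remainder obeys
\begin{equation}
\frac{\Delta(Q)}{S(Q)}\le\frac{\delta}{h_z(Q)}\Big(1+L+\frac{L^2}{2}\Big)
\label{Deltabound}
\end{equation}
wherever $L>0$. This bound is independent of $m_\phi$. It is about 10\% at $Q=1$ for the XENON1T halo parameters, and grows toward the kinematic endpoint.

\section{Direct detection of SIDM}

We first consider a counting analysis, which excludes a signal when its expected number of events exceeds some $N_{\rm lim}$. Then $1/U(X)=N[W_X]/N_{\rm lim}$, and the limit on SIDM is $\tilde\sigma^{\rm lim}=N_{\rm lim}/N[S]$. Applying the linear functional $N$ to Eqs.~(\ref{signed}) and (\ref{Delta}), we obtain
\begin{equation}
\frac1{\tilde\sigma^{\rm lim}}=\int\frac{d\omega(X)}{U(X)}
\ \ge\ \int_1^\infty\frac{w(X)\,dX}{U(X)}\equiv\frac1{\tilde\sigma_*}.
\label{counting}
\end{equation}
For the Maxwellian halo, $d\omega=w\,dX$ and $\tilde\sigma^{\rm lim}=\tilde\sigma_*$. The efficiency, resolution, form factor and background have all dropped out. In particular, the factor $\overline F_{\rm med}=N[S]/N[W_1]$ of Ref.~\cite{Jia} is already contained in the exclusion curve,
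\begin{equation}
\overline F_{\rm med}=U(1)\int\frac{d\omega(X)}{U(X)} .
\end{equation}

The positivity of $w$ makes $\tilde\sigma_*$ stable. If the curve is known within a given factor, so is $\tilde\sigma_*$. If the curve stops at a lowest mass, ending the integral there only weakens the limit. Moreover, all effective efficiencies that reproduce a given full curve in a counting model yield the same SIDM limit, Eq.~(\ref{counting}). The Fredholm equation of Ref.~\cite{BMP} therefore need not be solved.

The leading xenon limits come from likelihood ratios, and we next ask what $\tilde\sigma_*$ means for them. Let the background be affine in nuisance parameters, which range over a convex set and have smooth log-concave constraints. Let $\ell[g]$ be the profiled extended log-likelihood, normalized to $\ell[0]=0$. It is concave in $g$, because it is a partial maximum of a jointly concave function. Suppose that the limit is placed where $\ell$ has dropped by a fixed amount $\ell_0$, and that the best-fit signal vanishes for all $m\le m_\Psi$. \emph{For the Maxwellian halo, the same analysis applied directly to SIDM then gives a limit}
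\begin{equation}
\tilde\sigma^{\rm lim}_{\rm like}\ge\tilde\sigma_* ,
\label{like}
\end{equation}
\emph{with $\tilde\sigma_*$ evaluated on the full curve.}

To prove this, let $B_i>0$ be the background-only fit at the $i$th event, let $g_i$ be the signal density there, and put
\begin{equation}
\ell'[g]=\sum_i\frac{g_i}{B_i}-N[g].
\end{equation}
Concavity gives $\ell[g]\le\ell'[g]$. Holding the nuisance parameters fixed gives $\ell[tg]\ge t\ell'[g]+\mathcal O(t^2)$. Thus the best-fit amplitude of $g$ vanishes if and only if $\ell'[g]\le0$. Since $\ell'$ is linear and $w\ge0$, the best fit vanishes for $S$ as well. Now Eq.~(\ref{mix}) can be written as
\begin{equation}
\tilde\sigma_*S=\int_1^\infty\frac{\tilde\sigma_*w(X)}{U(X)}\,\big[U(X)W_X\big]\,dX .
\end{equation}
This is an average, with total weight one, of spectra that have $\ell=-\ell_0$. By Jensen's inequality $\ell[\tilde\sigma_*S]\ge-\ell_0$, which is Eq.~(\ref{like}). With an escape velocity, the same average and $\Delta\ge0$ give the weaker statement $\ell[\tilde\sigma_*S]\ge-\ell_0-N[\tilde\sigma_*\Delta]$.

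Under the conditions of Eq.~(\ref{like}), a counting recast that fits the WIMP curve perfectly can thus err only by excluding too much. Agreement with the WIMP curve does not make a recast conservative.

We now construct a conversion that is conservative. Call an analysis \emph{monotone} if adding events to the data never lowers its upper limit. Poisson counting limits are monotone, and so are Yellin's maximum gap and optimum interval limits \cite{Yellin}. Likelihood-ratio limits with a known background are monotone too. Their statistic for a trial amplitude $\sigma$ is
\begin{equation}
2\max_{0\le\sigma'\le\sigma}\big(\ell[\sigma'g]-\ell[\sigma g]\big),
\end{equation}
and a new event adds $\ln[(B_i+\sigma'g_i)/(B_i+\sigma g_i)]\le0$ inside the maximum. An accepted $\sigma$ therefore stays accepted, for any critical values fixed in advance. A power constraint, which puts a fixed floor under the limit, preserves the property.

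Define the largest WIMP component that fits under the SIDM spectrum,
\begin{equation}
a(X)=\inf_{Q:\,h_z(XQ)>0}\ \frac{b^2}{(Q+b)^2}\,\frac{h_z(Q)}{h_z(XQ)} .
\label{a}
\end{equation}
\emph{If a monotone analysis gives a WIMP limit with coverage at least $1-\alpha$ at the mass $m(X)$, then}
\begin{equation}
f_{\rm SIDM}\,\sigma_n\le\frac{m_\Psi\mu_{\Psi p}^2}{m\,\mu_{mp}^2}\,
\frac{\sigma^{\rm lim}_{\rm WIMP}(m)}{a(X)}
\label{safe}
\end{equation}
\emph{is an SIDM limit with coverage at least $1-\alpha$.}

The proof follows Yellin's idea of treating unmodeled events as an unknown background \cite{Yellin}. For the true value $\tilde\sigma$, split the spectrum as
\begin{equation}
\tilde\sigma S=\tilde\sigma aW_X+\tilde\sigma\,(S-aW_X).
\end{equation}
Both terms are non-negative. The data are thus distributed as the union of a WIMP data set of amplitude $a\tilde\sigma$, including its background, and an independent set of extra events. Let $U_0$ be the limit from the first set alone. Monotonicity gives $U(X)\ge U_0$, and
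\begin{equation}
{\rm Prob}\big[U(X)/a<\tilde\sigma\big]\le{\rm Prob}\big[U_0<a\tilde\sigma\big]\le\alpha .
\end{equation}
No asymptotic approximation is involved, and the argument holds for any halo function. Several isotopes or a time-dependent $v_\oplus$ are included by extending the infimum in Eq.~(\ref{a}) over them.

The reference mass must be chosen independently of the observed events, for instance from the expected sensitivity. If background parameters are profiled, monotonicity is not automatic. What is then needed is that injecting the recoils $S-aW_X$ does not raise the probability of excluding the WIMP signal.

Equation~(\ref{safe}) cannot be improved without more information about the experiment. Suppose that limits $U_i$ are published at $X_1,\dots,X_n$, and that some rule converts them into an SIDM limit $R(U_1,\dots,U_n)$. \emph{If the rule has nonzero guaranteed coverage for all detectors and all valid monotone analyses, then}
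\begin{equation}
R(U_1,\dots,U_n)\ge\min_i\frac{U_i}{a(X_i)} .
\label{optimal}
\end{equation}

Indeed, assume that Eq.~(\ref{optimal}) fails for some positive values $U_i$, and choose $\tilde\sigma$ strictly between its two sides. By Eq.~(\ref{a}) and continuity, for each $i$ there is an interval $I_i$ of $Q$ on which $\tilde\sigma S<U_iW_{X_i}$. Take a background-free detector that measures $Q$. In $I_i$, place a threshold on the count halfway between the expectations for these two spectra. Let the analysis report $U_i$ if the count is below the threshold, and no limit otherwise. This analysis is monotone. It never excludes a WIMP amplitude up to $U_i$, and it excludes a larger true amplitude with a probability that tends uniformly to zero as the exposure grows. It is therefore valid at large exposure. If SIDM with amplitude $\tilde\sigma$ is present, however, all $n$ counts lie below their thresholds with probability tending to one. The rule then excludes the true value, and Eq.~(\ref{optimal}) follows.

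The price of this guarantee can be seen for $h\propto e^{-Q}$ and a counting analysis. In this case
\begin{equation}
a(1+t)=\Big(\frac{ebt}{2}\Big)^2e^{-bt},\qquad 0<t\le\frac2b .
\end{equation}
Let $p=Q+b$, and let $\langle\cdots\rangle$ be the average over accepted SIDM events. The exact limit divided by the limit (\ref{safe}) is
\begin{equation}
\frac{N[aW_{1+t}]}{N[S]}=\Big\langle\Big(\frac{etp}{2}\Big)^2e^{-tp}\Big\rangle
\ge\frac{e^{2\langle\ln p\rangle}}{\langle p\rangle^2},
\label{loss}
\end{equation}
where the last step is Jensen's inequality at $t=2/\langle p\rangle$. The loss is of second order in the relative spread of $q^2+m_\phi^2$.

As an example, let the accepted spectrum of a WIMP of mass $m_\Psi$ fall as $e^{-Q/Q_0}$ above $Q_{\rm thr}$. With $\xi=(b+Q_{\rm thr})/Q_0$, $\tau=tQ_0$ and the exponential integral $E_2$,
\begin{eqnarray}
\overline F_{\rm med}&=&\frac{b^2}{Q_0^2}\,\frac{e^\xi E_2(\xi)}{\xi},\nonumber\\
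\frac{N[aW_{1+t}]}{N[S]}&=&\frac{\xi\,(e\tau/2)^2e^{-\tau\xi}}{(1+\tau)\,e^\xi E_2(\xi)} .
\end{eqnarray}
For $\xi=1$ and $\tau=\sqrt2$ the ratio is 0.922, so the guaranteed limit is 8.5\% weaker than the exact one. Suppose now that the published efficiency extends down to $\xi=1/2$, but the extra interval is swamped by background, so that the limit comes from the background-free region above $\xi=1$. The factor $\overline F_{\rm med}$ computed from that efficiency is too large by $1.077/0.404=2.67$. With no observed event in the clean region, rescaling at equal mass excludes $2.30/2.67=0.86$ expected events at a nominal 90\% confidence level. Its actual coverage is as low as $1-e^{-0.86}=58\%$. Equation~(\ref{safe}) is unaffected, since it never uses the efficiency.

\begin{table}[t]
\caption{Limits from Eq.~(\ref{safe}) at 90\% confidence level, for $m_\phi=20$ MeV, $m_N=122$ GeV and $f_{\rm SIDM}=0.996$. Masses are in GeV, and $Q_a$ locates the infimum in Eq.~(\ref{a}). The last row uses LZ and the others use XENON1T, each with its own halo parameters. The limits are rounded upward and assume that the analyses are monotone.}
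\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_\Psi$&$m$&$X$&$b$&$Q_a$&$a$&$f_{\rm SIDM}\sigma_n$&$\lambda\theta_{\rm mix}$\\
&&&&&&[$10^{-45}$cm$^2$]&[$10^{-9}$]\\ \hline
10&10&1&2.17&12.4&0.022&25&6.0\\
15&10&2.09&1.04&1.6&0.438&2.0&1.7\\
20&10&3.46&0.629&0.67&0.581&2.1&1.7\\
30&20&1.96&0.320&2.4&0.060&1.5&1.4\\
39&20&2.96&0.213&1.3&0.090&1.3&1.3\\
100&40&3.33&0.0525&1.2&0.0094&0.61&0.87
\end{tabular}
\end{ruledtabular}
\end{table}

Finally we apply Eq.~(\ref{safe}) to xenon, represented by $^{131}$Xe. The XENON1T limits \cite{XENON1T} at 10 and 20 GeV, as quoted in Ref.~\cite{BMP}, are $5.39\times10^{-46}$ and $5.66\times10^{-47}$ cm$^2$. The LZ limit at 40 GeV is $2.2\times10^{-48}$ cm$^2$ \cite{LZ}. Table~\ref{tab} follows from these three numbers and Eqs.~(\ref{sigman}), (\ref{hz}) and (\ref{a}). Its first five rows span the mass range of Ref.~\cite{Jia}. The reference masses have not been optimized.

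The shift to a lighter mass is essential. For $m_\Psi=30$ GeV, the equal-mass choice has $a(1)=6.3\times10^{-4}$, and the XENON1T value $4.1\times10^{-47}$ cm$^2$ guarantees only $6.5\times10^{-44}$ cm$^2$. The reference mass of 20 GeV improves this by a factor of more than 40. With the present halo convention the same pair of masses has $a=0.046$, and hence
\begin{equation}
f_{\rm SIDM}\,\sigma_n\le34\;\sigma^{\rm lim}_{\rm WIMP}(20\ {\rm GeV})
\end{equation}
for $m_\Psi=30$ GeV and $m_\phi=20$ MeV. This relation holds for any monotone xenon search using that convention, whatever its threshold and efficiency.

\section{Conclusion and discussion}

We have shown that the mass dependence of a WIMP exclusion curve carries the detector information needed to constrain SIDM with a light mediator. The SIDM spectrum is an exact superposition of the spectra of lighter WIMPs, with a positive weight for a Maxwellian halo at any Earth speed. For counting analyses this gives the exact conversion (\ref{counting}), which contains no efficiency. For all monotone analyses, Eq.~(\ref{safe}) gives a limit with the original confidence level, and Eq.~(\ref{optimal}) shows that it is optimal up to the choice of the reference mass.

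Two restrictions should be kept in mind. The comparison (\ref{like}) with a dedicated likelihood analysis is exact only without the escape cutoff and for a fixed critical value. In addition, XENON1T and LZ profile over nuisance parameters, so their monotonicity is an assumption in Table~\ref{tab}. The collaborations could test it by signal injection. The table illustrates the conversion with three published points, and the full curves of current experiments can be inserted in the same way. Since the limit on SIDM is controlled by smaller WIMP masses, it is useful to publish the observed and expected curves on a fine grid down to the kinematic threshold.

\appendix

\section{The weight $w(X)$}\label{appw}

From Eq.~(\ref{hz}) with $z=\infty$,
\begin{equation}
-h'(Q)=e^{-Q-y^2}\,\frac{\sinh(2y\sqrt Q)}{\sqrt Q}.
\end{equation}
Integrating by parts and expanding the hyperbolic sine, we find for $s>0$
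\begin{equation}
H(s)\equiv\int_0^\infty\! Q^{s-1}h(Q)\,dQ=2ye^{-y^2}\,\Gamma(s)M_{s+1}.
\label{mellin}
\end{equation}

We first show that $H(s)/H(s+1)$ is a sum of poles with non-negative residues. On $0\le r\le y$, introduce
\begin{eqnarray}
\mathcal Df&=&-\frac{e^{r^2}}{4r^2}\big(r^2e^{-r^2}f'\big)',\nonumber\\
(f,g)&=&\int_0^yr^2e^{-r^2}fg\,dr .
\end{eqnarray}
This is the radial Ornstein-Uhlenbeck operator in a three-dimensional ball. With regularity at the origin and $f(y)=0$, it is self-adjoint and positive, and has a complete orthonormal set of eigenfunctions $\varphi_n$. Kummer's equation states that $f_\nu(r)={}_1F_1(\nu;\frac32;r^2)$ satisfies $\mathcal Df_\nu=-\nu f_\nu$. The eigenvalues are therefore the numbers $\epsilon_n>0$ of Eq.~(\ref{u}).

Let $E=f_{3/2}=e^{r^2}$ and $\nu>0$. The function $g=f_\nu/M_\nu-e^{-y^2}E$ vanishes at $r=y$ and obeys
\begin{equation}
(\mathcal D+\nu)g=-(\nu-\tfrac32)\,e^{-y^2}E .
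\end{equation}
Projecting on $\varphi_n$ gives
\begin{equation}
\frac{(\varphi_n,f_\nu)}{M_\nu}=e^{-y^2}(\varphi_n,E)\,\frac{\epsilon_n+\frac32}{\epsilon_n+\nu}.
\end{equation}
The Pochhammer identity $(\nu)_j-(\nu-1)_j=j\,(\nu)_{j-1}$ gives, term by term,
\begin{equation}
M_\nu-M_{\nu-1}=\frac2y\int_0^yr^2f_\nu\,dr=\frac2y\,(E,f_\nu).
\end{equation}
Parseval's relation now yields
\begin{eqnarray}
\frac{M_{\nu-1}}{M_\nu}&=&1-\sum_{n\ge1}\frac{d_n}{\nu+\epsilon_n},\label{poles}\\
d_n&=&\frac2y\,e^{-y^2}\big(\epsilon_n+\tfrac32\big)(\varphi_n,E)^2\ge0 .\nonumber
\end{eqnarray}
Both sides are meromorphic in $\nu$, and comparing residues gives $c_n=d_n/(2+\epsilon_n)\ge0$. At $\nu=2$, Eq.~(\ref{poles}) reads $c_0+\sum_nc_n=1$. Hence $u$ is continuous, $u(1)=1$, and $0<c_0\le u\le1$. At $\nu=s+2$, division by $s$ gives
\begin{eqnarray}
\frac{H(s)}{H(s+1)}&=&\frac{c_0}{s}+\sum_{n\ge1}\frac{c_n}{s+2+\epsilon_n}\nonumber\\
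&=&\int_1^\infty u(X)\,X^{-s-1}dX .
\end{eqnarray}
Thus $h(Q)$ and $Q\int_1^\infty u(X)h(XQ)dX$ have the same Mellin transform, and are equal. Rescaling $Q$ by $X'$, we have
\begin{equation}
\int_{X'}^\infty u(X/X')\,h(XQ)\,dX=\frac{h(X'Q)}{Q}.
\label{massless}
\end{equation}

Next we show that $k_b>0$, using the classical argument for log-convex Volterra kernels \cite{Miller}. Equation~(\ref{volterra}) has a unique continuous solution, and it can be written as
\begin{equation}
\frac{k_b(X)}{u(X)}=1-b\int_1^Xk_b(X')\,\frac{u(X/X')}{u(X)}\,dX' .
\label{ratio}
\end{equation}
As a positive sum of powers, $u$ is log-convex in $\ln X$. The ratio $u(X/X')/u(X)$ is therefore non-increasing in $X$, and it is at most $1/c_0$. Suppose that $k_b$ has a first zero $X_0$. Subtracting Eq.~(\ref{ratio}) at $X_0$ from Eq.~(\ref{ratio}) at $X<X_0$ gives
\begin{equation}
0\le k_b(X)\le\frac{k_b(X)}{u(X)}\le\frac b{c_0}\int_X^{X_0}k_b(X')\,dX' .
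\end{equation}
Gronwall's inequality then forces $k_b=0$ on $[1,X_0]$, contrary to $k_b(1)=1$. Hence $k_b>0$, and Eq.~(\ref{volterra}) gives $k_b\le u\le1$.

Put $J=\int_1^\infty k_b(X)h(XQ)dX$ for $Q>0$. Multiply Eq.~(\ref{volterra}) by $h(XQ)$, integrate, and use Eq.~(\ref{massless}). The result is $J=h(Q)/Q-bJ/Q$, i.e., $J=h(Q)/(Q+b)$. Replacing $(Q,b)$ by $(X'Q,X'b)$, we obtain
\begin{equation}
\frac{b\,h(X'Q)}{Q+b}=b\int_{X'}^\infty k_{bX'}(X/X')\,h(XQ)\,dX .
\label{step}
\end{equation}
By monotone convergence as $Q\to0$, the weight on the right has unit integral. Two applications of Eq.~(\ref{step}) give Eqs.~(\ref{mix}) and (\ref{w}). The Mellin transform of Eq.~(\ref{mix}) determines $\int X^{-s}w\,dX$ for all $s>0$, since $H(s)>0$. The weight is therefore unique among finite measures.

Finally, apply Eq.~(\ref{step}) $n$ times with $b=n/\tau$. This represents $(1+\tau Q/n)^{-n}h(Q)$ by a probability measure on $X\ge1$. A subsequence of these measures converges weakly on the compact interval $[1,\infty]$, where $h(XQ)$ is continuous for $Q>0$ and vanishes at $X=\infty$. The limit $w_\tau$ satisfies
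\begin{equation}
e^{-\tau Q}h(Q)=\int h(XQ)\,dw_\tau(X),
\label{exp}
\end{equation}
and $Q\to0$ shows that it has no mass at infinity. Averaging over $\tau$ gives the extension stated after Eq.~(\ref{u}). By uniqueness,
\begin{equation}
w(X)\,dX=\int_0^\infty d\tau\;b^2\tau e^{-b\tau}\,dw_\tau(X).
\label{wtau}
\end{equation}

\section{The escape velocity}\label{appz}

Since $h$ is strictly decreasing, we may write $h_z=\psi(h)$, with $\psi(0)=0$. Let $v=\sqrt Q$. The slope $\psi'=h_z'/h'$ equals 1 for $v<z-y$ and 0 for $v>z+y$. In between,
\begin{equation}
\psi'=\frac{1-e^{(v-y)^2-z^2}}{1-e^{-4vy}} .
\end{equation}
Here $v\ge z-y\ge y$, so this expression decreases from 1 to 0 as $v$ grows. The slope thus increases with $h$, and $\psi$ is convex. In particular,
\begin{equation}
\psi(\kappa h)\le\kappa\,\psi(h),\qquad0\le\kappa\le1 .
\label{star}
\end{equation}
Taking $\kappa=h(XQ)/h(Q)$ gives $h_z(XQ)\le h(XQ)h_z(Q)/h(Q)$. Integration against $w$ proves Eq.~(\ref{Delta}).

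For the opposite bound, apply Jensen's inequality to Eq.~(\ref{exp}), and then use Eqs.~(\ref{wtau}) and (\ref{star}). With $h=h(Q)$,
\begin{eqnarray}
\int wW_X\,dX&\ge&\int_0^\infty b^2\tau e^{-b\tau}\,\psi(e^{-\tau Q}h)\,d\tau\nonumber\\
&\ge&\int_0^\infty b^2\tau\,\psi(e^{-\tau(Q+b)}h)\,d\tau\nonumber\\
&=&F_{\rm med}\int_0^\infty x\,\psi(e^{-x}h)\,dx .
\end{eqnarray}
Equation~(\ref{hz}) implies $h-h_z\le\delta$, so $\psi(h)\ge(h-\delta)_+$. The last integral is therefore at least $h-\delta(1+L+L^2/2)$. Together with $h_z\le h$, this proves Eq.~(\ref{Deltabound}).

It remains to construct $\omega$. Put $Q=(z+y)^2e^{-t}$, and denote $h_z$ and $S$ as functions of $t$ by $j$ and $j_S$. Regarding $\omega$ as a measure in $\ln X$, Eq.~(\ref{signed}) is the convolution equation $j_S=j*\omega$. Both $j$ and $j_S$ vanish for $t\le0$, are continuously differentiable, and are piecewise smooth. Near the endpoint $h_z\simeq ze^{-z^2}(z+y-v)^2$, and so
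\begin{equation}
\gamma\equiv j''(0^+)=\tfrac12\,z(z+y)^2e^{-z^2}>0 .
\end{equation}
The third derivatives are thus locally finite measures. In particular $j'''=\gamma(\delta_0+\zeta)$, where $\delta_0$ is the unit mass at $t=0$ and $\zeta$ has no atom there. Define
\begin{equation}
\omega=\frac1\gamma\sum_{n\ge0}(-\zeta)^{*n}*j_S''' .
\label{omega}
\end{equation}
On any interval $[0,T]$ one has $\int e^{-\beta t}d|\zeta|<1$ for large enough $\beta$. The series therefore converges there in total variation, and $j'''*\omega=j_S'''$. Integrating three times gives Eq.~(\ref{signed}). Because of the detector threshold, only the bounded range $X\le(z+y)^2/Q_{\rm thr}$ contributes to Eq.~(\ref{counting}), which justifies exchanging the integrals there.

\end{document}
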